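\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\lm}{\lambda}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\croot}{\sqrt[c]{\chi}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title{Normalized differentials for the sinh-Gordon equation: complex potentials,
asymptotics of the zeroes, and the exact range of analyticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

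\begin{document}
\maketitle

\noindent{\bf Abstract.}
Kappeler and Widmer constructed normalized differentials on the spectral curves of the periodic sinh-Gordon equation for nearly real potentials in $H^1$. We construct them for complex potentials of any size whose periodic eigenvalues are at most double, and we compute the leading term in the asymptotics of their zeroes. We also determine the Fourier--Lebesgue spaces $\F^{s,r}$ on which they depend analytically on the potential: this happens if and only if $s>1$, or $s=1$ and $r<\infty$. In particular, they are nowhere analytic on $H^s$ for $s<1$.

\tableofcontents

\section{Introduction}

The subject of this paper is the spectral curve of the equation
\[
u_{tt}-u_{xx}=-\sinh u,\qquad x\in\R/\Z .
\]
Its real solutions are those of the sinh-Gordon equation, and its imaginary solutions correspond to those of the sine-Gordon equation. As in \cite{KW}, Cauchy data are described by the potential $v=(q,p)=(u,-P^{-1}u_t)$, where $P=\sqrt{1-\partial_x^2}$. The eigenvalue problem of the Lax operator reduces to the system
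\begin{equation}\label{ode}
\partial_xf=\Big(\lm J+\varphi E-\frac1{16\lm}Je^{-qE}\Big)f,\qquad \varphi=\frac{Pp+q_x}4,\qquad \lm\in\C^*,
\end{equation}
where
\[
J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad E=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad Z=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
The discriminant $\Delta(\lm,v)$ is half the trace of the monodromy matrix of \eqref{ode}, and $\dot\Delta=\partial_\lm\Delta$. The periodic eigenvalues are the roots of $\chi=\Delta^2-1$, and the spectral curve is $y^2=\chi(\lm,v)$.

Put $\jb k=1+|k|$. For $s\in\R$ and $1\le r\le\infty$ let $\F^{s,r}$ be the space of complex potentials for which
\[
\|v\|_{s,r}=\|(\jb k^s\hat q_k)_k\|_{\ell^r}+\|(\jb k^s\hat p_k)_k\|_{\ell^r}
\]
is finite. The phase space of \cite{KW} is $H^1_c=\F^{1,2}$. For $r>2$ the space $\F^{1,r}$ is larger, and $\varphi$ need not be a measure. We shall see that $\Delta$ extends analytically to $\C^*\times\F^{1,r}$ for $r<\infty$.

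The periodic eigenvalues accumulate at $\infty$ and at $0$. At these two ends we use the coordinates
\[
z_1=\lm,\qquad z_2=\mu:=-\frac1{16\lm}.
\]
Let $D_k=\{|z-k\pi|<\pi/3\}$, $k\in\Z$, and let $A_M$ be the annulus $\{|\lm|,|\mu|<(M+\frac12)\pi\}$. A \emph{marking} is a family $\U=(U_{j,k})_{j=1,2,\,k\in\Z}$ of smoothly bounded Jordan domains, with pairwise disjoint closures contained in $\C^*$, such that $U_{j,k}=\{z_j\in D_k\}$ for large $|k|$. It \emph{marks} $v$ if each $U_{j,k}$ contains exactly two periodic eigenvalues, counted with multiplicity, and there are no others. A potential can be marked precisely when its periodic eigenvalues are at most double. This holds for all real potentials, and for all but a discrete set of points on each complex line through the origin (Section~\ref{setup}). The isolating neighborhoods of \cite{KW} are examples of markings.

Let $\lm_{j,k}^\pm$ be the $z_j$-coordinates of the eigenvalues in $U_{j,k}$, and put
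\[
\gamma_{j,k}=\lm_{j,k}^+-\lm_{j,k}^-,\qquad \tau_{j,k}=(\lm_{j,k}^++\lm_{j,k}^-)/2 .
\]
For large $|k|$ the domain $U_{j,k}$ contains one root of $\dot\Delta$, with $z_j$-coordinate $\dot\lm_{j,k}$. Let $\Gamma_{j,k}=\partial U_{j,k}$, oriented counterclockwise, and $\Omega=\C^*\setminus\bigcup U_{j,k}$. The canonical root $\croot$ is the branch on $\Omega$ that is asymptotic to $-\ii\sin\lm$ at infinity. The differentials $\psi_n\,d\lm/\sqrt\chi$ are called normalized if
\begin{equation}\label{norm}
\frac1{2\pi}\int_{\Gamma_{1,m}}\frac{\psi_n}{\croot}\,d\lm=\delta_{nm},\qquad
\int_{\Gamma_{2,m}}\frac{\psi_n}{\croot}\,d\lm=0\qquad(m\in\Z).
\end{equation}

Kappeler and Widmer \cite[Theorem 1.1]{KW} solved \eqref{norm} for $n\ge0$ on a complex neighborhood of the real potentials in $H^1_c$. With $\pi_0=1$, $\pi_k=k\pi$ for $k\ne0$, and $\sigma^n_{1,n}=\tau_{1,n}$, their solutions are
\begin{equation}\label{prod}
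\psi_n(\lm)=\frac{\Pi_1(\lm)\,\Pi_2(\mu)}{(\lm-\tau_{1,n})\,\Pi_2(0)},\qquad
\Pi_j(z)=\lim_{M\to\infty}\prod_{|k|\le M}\frac{\sigma^n_{j,k}-z}{\pi_k}.
\end{equation}
The zeroes $\sigma_{j,k}^n$ are analytic in $v$ and satisfy $\sigma^n_{j,k}-\tau_{j,k}=\gamma_{j,k}^2\ell^2_k$. Here and below, $\ell^r_k$ denotes a sequence whose $\ell^r$-norm is bounded uniformly in $n$ and locally uniformly in $v$.

Our first theorem removes the assumption that $v$ is nearly real and lowers the regularity.

\begin{thm}\label{thm1}
Let $2\le r<\infty$ and let $\U$ be a marking. The set $V_\U$ of potentials in $\F^{1,r}$ marked by $\U$ is open. For $v\in V_\U$ and $n\in\Z$ there is exactly one analytic function $\psi_n(\cdot,v)$ on $\C^*$ which satisfies \eqref{norm} and, with limits taken in $\Omega$,
\begin{equation}\label{ends}
\lim_{\lm\to\infty}\frac{\ii\lm\psi_n}{\croot}=1,\qquad \lim_{\lm\to0}\frac{\lm\psi_n}{\croot}=0 .
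\end{equation}
It is analytic on $\C^*\times V_\U$. The limit $\kappa_n(v)=\lim_{\lm\to0}\psi_n/\croot$ exists and is analytic on $V_\U$.
\end{thm}

The second theorem gives the leading term for the zeroes. Its errors are measured by
\[
\varepsilon_{j,k}=\frac1{\jb k}+\sum_m\frac{|\gamma_{j,m}|^2}{\jb{k-m}}=\ell^r_k,\qquad
\eta_{j,k}=\frac1{\jb k^2}+\sum_m\frac{|\gamma_{j,m}|^2}{\jb{k-m}^2}=\ell^{r/2}_k .
\]
Neither sequence depends on $n$.

\begin{thm}\label{thm2}
Each potential in $V_\U$ has a neighborhood $V$ for which the following holds with some integer $K$. The constants in {\rm(i)} and {\rm(ii)} are independent of $v\in V$, $n$ and $k$.
\begin{enumerate}[label={\rm(\roman*)}]
\item $\dot\lm_{j,k}=\tau_{j,k}+O(|\gamma_{j,k}|^2\eta_{j,k})$ for $|k|>K$ and $j=1,2$.
\item In $|\lm|\ge(K+\frac12)\pi$, the function $\psi_n$ has one simple zero $\sigma^n_{1,k}$ in each $D_k$ with $|k|>K$, $k\ne n$, and no others. These zeroes are analytic on $V$, and
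\begin{equation}\label{zero1}
\sigma^n_{1,k}=\dot\lm_{1,k}+\frac{\gamma_{1,k}^2}8\Big(\frac{1+O(\varepsilon_{1,k})}{\tau_{1,n}-\tau_{1,k}}+O(k^{-2})\Big).
\end{equation}
\item For each $n$ and $v$ there is an integer $d\ge0$ such that $\lm^{-d}\psi_n/\croot$ has a finite nonzero limit as $\lm\to0$ in $\Omega$. For some $K'$, the function $\psi_n$ has in $|\mu|\ge(K'+\frac12)\pi$ one simple zero $\mu=\sigma^n_{2,k}$ in each $D_k$ with $|k|>K'$, and no others, and
\begin{equation}\label{zero2}
\sigma^n_{2,k}=\dot\lm_{2,k}-\frac{(2+d)\,\gamma_{2,k}^2}{8\tau_{2,k}}\big(1+O(\varepsilon_{2,k})\big).
\end{equation}
For large $M$, it has $4M+1-d$ zeroes in $A_M$. Given $\delta>0$, after shrinking $V$, the same $K'$ and the same constant in \eqref{zero2} serve for all $(n,v)$ with $\jb n|\kappa_n(v)|\ge\delta$. For these, $d=0$.
\end{enumerate}
\end{thm}

Near the real potentials this gives the theorem of \cite{KW} in a sharper form and on larger spaces.

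\begin{cor}\label{cor}
Let $2\le r<\infty$. The real potentials in $\F^{1,r}$ have a complex neighborhood, invariant under $(q,p)\mapsto(-q,p)$, on which all $\psi_n$, $n\in\Z$, are defined and have the form \eqref{prod}. The $\sigma^n_{j,k}$ are analytic there, lie between $\lm_{j,k}^-$ and $\lm_{j,k}^+$ if $v$ is real, and satisfy
\[
\sigma^n_{1,k}-\tau_{1,k}=\gamma_{1,k}^2\Big(\frac1{8\pi(n-k)}+\ell^{r/2}_k\Big)\quad(k\ne n),\qquad
\sigma^n_{2,k}-\tau_{2,k}=\gamma_{2,k}^2\Big(-\frac1{4\pi_k}+\ell^{r/2}_k\Big).
\]
\end{cor}

Thus on $H^1_c$ the factor $\ell^2_k$ of \cite{KW} is an explicit term plus a summable one. It belongs to $\ell^t$ for every $t>1$, and it does not belong to $\ell^1$ when all gaps are open. The differentials dual to the contours $\Gamma_{2,n}$ are obtained from the $\psi_n$ by the symmetry \eqref{sym} below.

If $s>1$, or if $s=1$ and $r<\infty$, then $\F^{s,r}$ embeds into some $\F^{1,r_1}$ with $2\le r_1<\infty$, and Theorem~\ref{thm1} applies. Our last theorem says that analyticity fails in all remaining cases, even for a single $n$ and locally in $\lm$.

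\begin{thm}\label{thm3}
Suppose that $s<1$ and $1\le r\le\infty$, or that $(s,r)=(1,\infty)$. Let $v_0\in H^1_c$ be a marked potential, $n\in\Z$, $\delta>0$, and $O\subset\C^*$ an open disc. Then there is a space $X$ of smooth potentials, $\dim X\le2$, such that the function $\psi_n(\lm,v_0+\mathring v)$, defined for small $\mathring v\in X$, has no analytic continuation to
\[
O\times\{\mathring v\in X:\|\mathring v\|_{s,r}<\delta\}.
\]
\end{thm}

In particular, for $s<1$ the function $\psi_n$ has no real analytic extension to any nonempty open set of real potentials in $H^s$.

\begin{rem}
{\rm We do not decide whether $d>0$ occurs. If $d$ fails to be locally constant, the count of zeroes in Theorem~\ref{thm2}(iii) shows that $K'$ cannot be chosen locally uniformly. We also do not study continuity or finite differentiability of $\psi_n$ in the spaces of Theorem~\ref{thm3}. For eigenvalues of multiplicity greater than two, see Remark~\ref{higher}.}
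\end{rem}

\noindent{\em Comments:}
The construction in \cite{KW} follows \cite{KP,GK}. It solves a nonlinear system for the zeroes and relies on their confinement to real gaps. For real potentials, existence also follows from McKean's work \cite{McK}. For the elliptic sinh-Gordon equation with complex data in $H^1\times L^2$, Klein \cite{Kl} constructed a canonical basis of holomorphic forms, with asymptotic estimates, on an individual spectral curve whose singularities are at most double points.

The closest result for non-self-adjoint operators is due to Kappeler and Topalov \cite[Theorem 1.3]{KT}; see also \cite{KLT}. They treat Zakharov--Shabat operators with $L^2$ potentials and at most double eigenvalues, and prove analytic dependence and the estimate $\gamma_k^2\ell^2_k$. We take two ideas from them: an ansatz built on $\dot\Delta$ which makes the problem linear, and a vanishing theorem based on Stokes' formula. For nearly self-adjoint Zakharov--Shabat operators, the theory was extended to Fourier--Lebesgue spaces by Molnar \cite{Mo}; see \cite{KM2} for an account and applications. That the zeroes are best compared with the roots of $\dot\Delta$ was observed for Hill's operator by Kappeler and Molnar \cite[Section 2.5]{KM1}, who prove upper bounds for the difference.

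Here we bound the inverse of the period matrix entry by entry, which yields the asymptotic equalities \eqref{zero1} and \eqref{zero2}. The second end of the curve requires in addition a unique continuation argument, to show that $d$ is finite. We are not aware of an earlier result like Theorem~\ref{thm3}. It is proved by a monodromy argument: along a suitable small loop of potentials, a cycle with vanishing period is carried to a cycle with nonvanishing period. At the endpoint $(1,\infty)$ the loop is built from commutators, a device familiar from control theory.

\medskip
\noindent{\em Organisation:}
Section~\ref{setup} localizes the spectrum in $\F^{1,r}$, and Section~\ref{roots} estimates integrals around small gaps. Theorems~\ref{thm1} and~\ref{thm2} are proved in Sections~\ref{pf1} and~\ref{pf2}, Corollary~\ref{cor} in Section~\ref{real}, and Theorem~\ref{thm3} in Section~\ref{pf3}. The two appendices contain a vanishing theorem and a lemma of Hartogs type.

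\section{Setup}\label{setup}

In Sections \ref{setup}--\ref{real} we fix $2\le r<\infty$, with conjugate exponent $r'$.

By H\"older's inequality, $v\mapsto q$ is bounded from $\F^{1,r}$ into the Wiener algebra, and $v\mapsto\Phi=\int_0^x\varphi$ is bounded into $C[0,1]$. The substitution $f=e^{\Phi E}g$ turns \eqref{ode} into
\[
\partial_xg=J\Big(\lm e^{2\Phi E}-\frac1{16\lm}e^{(2\Phi-q)E}\Big)g .
\]
This system has continuous coefficients, so $\Delta$ extends analytically to $\C^*\times\F^{1,r}$. For smooth potentials, the substitution $f=e^{qE/2}g$ gives
\begin{equation}\label{sym}
\Delta(\lm,q,p)=\Delta(\mu,-q,p),
\end{equation}
and by density this holds on $\F^{1,r}$.

\begin{lem}\label{floquet}
Let $v_0\in\F^{1,r}$ and $0<\epsilon<1$. There are a neighborhood $V$ of $v_0$ and numbers $N,C$ such that for $v\in V$, $j=1,2$ and $|z_j|\ge N$,
\[
\Delta(\lm,v)=\cos\theta\quad\text{for some $\theta$ with }|\theta-z_j|\le\epsilon .
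\]
If $\lm$ is a periodic eigenvalue, so that $\theta=k\pi$, then $|z_j-k\pi|\le a_k(v)$, where $\|a(v)\|_{\ell^r}\le C$.
\end{lem}

\begin{proof}
By \eqref{sym} we may take $j=1$. The bound $a_k(v)$ below is continuous in $v$, so by density and Hurwitz's theorem we may take $v$ smooth. Constants will be uniform for $\|v-v_0\|_{1,r}\le1$.

Choose any $\theta$ with $\cos\theta=\Delta(\lm,v)$. The vectors $e_\pm=(1,\pm\ii)$ satisfy $Je_\pm=\pm\ii e_\pm$ and $Ee_\pm=e_\mp$. There is a Floquet solution
\[
f=\sum_le^{\ii(\theta+2\pi l)x}(x_l^+e_++x^-_le_-),\qquad \|x^+\|_{\ell^1}+\|x^-\|_{\ell^1}=1 .
\]
With $d_l^\pm=\lm\mp(\theta+2\pi l)$, equation \eqref{ode} gives
\begin{equation}\label{fourier}
|d_l^\pm||x_l^\pm|\le y^\pm_l:=(|\hat\varphi|*|x^\mp|)_l+\rho_l^\pm,\qquad \|\rho^\pm\|_{\ell^1}\le C/|\lm| .
\end{equation}
Since $\|y^\pm\|_{\ell^r}\le C$, H\"older's inequality shows that $\sum_{|d_l^\pm|\ge L}|x_l^\pm|\le CL^{-1/r}$ for $L\ge2$. If $|d_l^\pm|<L$ and $|d_m^\mp|<L$, then adding the two numbers shows that $|l-m|\ge(|\lm|-L)/\pi$. Hence for $|d_l^\pm|<L$,
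\[
y_l^\pm\le\beta:=\sup_{|k|\ge(|\lm|-L)/\pi}|\hat\varphi_k|+CL^{-1/r}+C/|\lm| .
\]
Therefore
\begin{equation}\label{half}
\sum_\pm\sum_{|d_l^\pm|\ge\epsilon}|x_l^\pm|\le C(\epsilon^{-1}+\log L)\beta+CL^{-1/r}\le\frac12,
\end{equation}
if we first choose $L$ large, then $V$ small and $N$ large. So some $|d_l^\pm|$ is less than $\epsilon$. This proves the first claim, with $\pm(\theta+2\pi l)$ in place of $\theta$.

Now let $\theta=k\pi$ and $|\lm-k\pi|\le\epsilon$. Then $d_0^+=d_{-k}^-=\lm-k\pi$, and all other $d_l^\pm$ have modulus at least $2\pi-1$. By \eqref{half}, $|x_0^+|+|x_{-k}^-|\ge\frac12$. By \eqref{fourier}, the sequences $\jb mx_m^+$ and $\jb mx^-_{m-k}$ are bounded in $\ell^r$. Thus
\[
|\lm-k\pi|\le2(y_0^++y^-_{-k})\le a_k(v):=\frac C{\jb k}+C\sum_\pm\Big(\sum_m\frac{|\hat\varphi_{\pm k-m}|^{r'}}{\jb m^{r'}}\Big)^{1/r'} .
\]
As $r\ge r'>1$, Young's inequality bounds $a(v)$ in $\ell^r$.
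\end{proof}

Apply the lemma with a small absolute constant $\epsilon$, and write $z=z_j$. Where $\dist(z,\pi\Z)>1/8$, the cosine is injective on the disc of radius $2\epsilon$ about $z$. There $\theta=\theta_j(z)$ is unique and analytic. After increasing $N$, Cauchy's estimate gives, for $|z|\ge N$ and $\dist(z,\pi\Z)\ge1/4$,
\begin{equation}\label{asym}
\theta_j'=1+O(\epsilon),\qquad \chi=-\sin^2\theta_j=-(1+O(\epsilon))\sin^2z,\qquad \partial_z\Delta=-(1+O(\epsilon))\sin z .
\end{equation}
Since $v_0$ and $\epsilon$ in the lemma are arbitrary, for each fixed $v$ these errors tend to zero as $z\to\infty$.

By the argument principle, each disc $|z_j-k\pi|<1/4$ with $|k|>N$ contains two periodic eigenvalues and one root of $\dot\Delta$. The annulus $A_N$ contains $8N+4$ periodic eigenvalues and $4N+4$ roots of $\dot\Delta$; in the last count the factor $d\mu/d\lm$ contributes $2$. There are no others.

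It follows that $V_\U$ is open. If all eigenvalues are at most double, those in $A_N$ can be paired and enclosed in $4N+2$ disjoint domains, which gives a marking. The presence of an eigenvalue of higher multiplicity is locally an analytic condition on $v$. It fails at $v=0$, where $\Delta=\cos(\lm+\mu)$. Hence it defines a discrete subset of each complex line through the origin.

\medskip\noindent{\bf Conventions.}
Fix $v_0\in V_\U$ and a ball $V\subset V_\U$ about $v_0$, which we shrink finitely many times. Take $N$ so large that the above holds, that $U_{j,k}=\{z_j\in D_k\}$ for $|k|>N$, and that $\overline{U_{j,k}}\subset A_N$ for $|k|\le N$. We call an index $a=(j,k)$ \emph{high} if $|k|>N$ and \emph{low} otherwise. Constants may depend on $N$ and $\U$. Unless stated otherwise, they do not depend on $v\in V$ or on any index.

By Lemma~\ref{floquet}, $\lm^\pm_{j,k}=k\pi+\ell^r_k$. Young's inequality then gives $\varepsilon_{j,k}=\ell^r_k$ and $\eta_{j,k}=\ell_k^{r/2}$. By H\"older's inequality, $\varepsilon_{j,k}\le C_L\jb k^{-1}+C\sup_{|m|>L}|\gamma_{j,m}|$ for every $L$. So Lemma~\ref{floquet} also shows:
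\begin{equation}\label{small}
\text{given $\delta>0$, after shrinking $V$, $\ |\gamma_{j,k}|^2\le\varepsilon_{j,k}\le\delta$ for all large $|k|$ and all $v\in V$.}
\end{equation}

\section{The canonical root and small gaps}\label{roots}

The winding number of $\chi$ is even along each $\Gamma_a$ and along the boundary circles of $A_N$. Hence $\chi$ has two analytic square roots on $\Omega$, and $\croot$ is the one equal to $-\ii\sin\theta_1$ near infinity. It is analytic in $v$. The form
\[
\omega_*=\frac{\ii\dot\Delta}{\croot}\,d\lm
\]
equals $d\theta_1$ near infinity and $\pm d\theta_2$ near zero.

Fix a high index $(j,k)$. Write $z,\theta,\tau,\gamma,\dot z$ for $z_j,\theta_j,\tau_{j,k},\gamma_{j,k},\dot\lm_{j,k}$, and $\|\cdot\|$ for the supremum norm on $D_k$. The standard root
\[
w(z)=(z-\tau)\sqrt{1-\gamma^2/4(z-\tau)^2}
\]
is analytic off the gap $[\lm^-_{j,k},\lm^+_{j,k}]$. For $g$ analytic on $\overline{D_k}$, collapsing the contour to the gap gives
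\begin{equation}\label{mean}
[g]:=\frac1{2\pi\ii}\int_{\partial D_k}\frac gw\,dz=\frac1\pi\int_0^\pi g\Big(\tau+\frac\gamma2\cos t\Big)\,dt .
\end{equation}
Taylor expansion at $\tau$ yields
\begin{equation}\label{moments}
\begin{gathered}
[g]=g(\tau)+O(|\gamma|^2\|g\|),\qquad [(z-\tau)g]=O(|\gamma|^2\|g\|),\\
[(z-\tau)^2g]=\tfrac18\gamma^2g(\tau)+O(|\gamma|^4\|g\|).
\end{gathered}
\end{equation}

We have $\theta'=(z-\dot z)u/w$, where $u$ is analytic for $|z-k\pi|\le\pi/2$. By \eqref{asym} and the maximum principle, $\|u-1\|\le\frac12$. As $\theta$ is single valued near $\partial D_k$, we have $[(z-\dot z)u]=0$. Therefore
\begin{equation}\label{dotz}
\dot z-\tau=\frac{[(z-\tau)(u-1)]}{[u]}=O(|\gamma|^2\|u-1\|).
\end{equation}
Put $g_1=(g-g(\dot z))/(z-\dot z)$. Then $\|g_1\|\le\min(\|g'\|,C\|g\|)$ and $[(z-\dot z)ug]=[(z-\dot z)^2ug_1]$. From \eqref{moments} and \eqref{dotz} we obtain
\begin{align}
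\frac1{2\pi\ii}\int_{\partial D_k}g\,d\theta&=\frac{\gamma^2}8\big(u(\tau)g'(\tau)+O(|\gamma|^2\|g'\|)\big)=O\big(|\gamma|^2\min(\|g\|,\|g'\|)\big),\label{per1}\\
\frac1{2\pi\ii}\int_{\partial D_k}\frac{g}{z-\dot z}\,d\theta&=[ug]=u(\tau)g(\tau)+O(|\gamma|^2\|g\|).\label{per2}
\end{align}

\begin{lem}\label{local}
Let $\mm$ and $G$ be analytic on $\overline{D_k}$, with $\mm(\tau)=1$ and $\|\mm'\|\le\alpha\le C$. Suppose that $|\gamma|$ is sufficiently small, and that $t\in\C$ satisfies
\[
\int_{\partial D_k}\mm\Big(\frac t{z-\dot z}+G\Big)\,d\theta=0 .
\]
\begin{enumerate}[label={\rm(\roman*)}]
\item Then $|t|\le C|\gamma|^2\min(\|G\|,\ \alpha\|G\|+\|G'\|)$.
\item If also $\|G-1\|\le\varepsilon\le\frac12$, then $t+(z-\dot z)G$ has exactly one zero $\sigma$ in $\overline{D_k}$, and
\[
\sigma=\dot z+\frac{\gamma^2}8\Big(\mm'(\tau)+O\big(\alpha\varepsilon+\alpha|\gamma|^2+\|G'\|\big)\Big).
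\]
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{per2}, the coefficient of $t$ in the hypothesis is $2\pi\ii(u(\tau)+O(|\gamma|^2))$. So \eqref{per1} gives (i), and also
\[
t=-\tfrac18\gamma^2\big((\mm G)'(\tau)+O(|\gamma|^2\|(\mm G)'\|)\big).
\]
In (ii), the zero exists and is unique by Rouch\'e's theorem, and $\sigma-\dot z=-t/G(\sigma)$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{pf1}

In this section $a=(j,k)$ and $b=(l,m)$. For high $a$, let $\xi_a\in U_a$ be the root of $\dot\Delta$, in the coordinate $\lm$. For low $a$, let $\xi_a$ be a fixed point of $U_a$. Define
\[
R(\lm)=\lm^2\prod_{a\ \rm low}(\lm-\xi_a)\Big/\prod_{\xi\in A_N,\ \dot\Delta(\xi)=0}(\lm-\xi),
\]
with roots repeated according to multiplicity. Numerator and denominator have degree $4N+4$, so $R(\infty)=1$. Also, $R$ has a double zero at $0$. The product $\dot\Delta R$ is analytic on $\C^*\times V$. Its zeroes are the points $\xi_a$, and they are simple.

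Put $\nu_{1,k}=1$ and $\nu_{2,k}=\jb k$. For $c\in\ell^1(\{1,2\}\times\Z)$ we make the ansatz
\[
\psi=\dot\Delta RS,\qquad S(\lm)=\sum_b\frac{c_b}{\nu_b(\lm-\xi_b)} .
\]
Then $\psi$ is analytic on $\C^*$, and it vanishes identically only if $c=0$. Its periods are given by
\[
\frac{\nu_a}{2\pi}\int_{\Gamma_a}\frac\psi\croot\,d\lm=(Tc)_a,\qquad
T_{ab}=\frac{\nu_a}{\nu_b}\,\frac1{2\pi\ii}\int_{\Gamma_a}\frac R{\lm-\xi_b}\,\omega_* .
\]

We compare $T$ with the positive matrix
\[
\Lambda_{ab}=\frac{\delta_{jl}}{\jb{k-m}^2}+\frac{\varrho_b}{\jb k^2},\qquad \varrho_{1,m}=\frac1{\jb m},\quad \varrho_{2,m}=1 .
\]
Since $\sum_m\jb{k-m}^{-2}\jb m^{-i}\le C\jb k^{-i}$ for $i=0,1,2$, we have
\begin{equation}\label{Lam}
\sum_a\Lambda_{ab}\le C,\qquad\sum_a\varrho_a\Lambda_{ab}\le C\varrho_b,\qquad \sum_b\Lambda_{ab}\jb m^{-2}\le C\jb k^{-2},\qquad\Lambda^2\le C\Lambda,
\end{equation}
the last inequality entry by entry. Summing a geometric series, we find an absolute constant $\delta_0>0$ with $\delta_0\|\Lambda\|_{\ell^1\to\ell^1}\le\frac12$ such that, for nonnegative $x,y\in\ell^1$,
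\begin{equation}\label{iter}
x\le y+\delta_0\Lambda x\quad\Longrightarrow\quad x\le y+\Lambda y .
\end{equation}

\begin{lem}\label{entries}
For all $a,b$ we have $|T_{ab}|\le C\Lambda_{ab}$. If $a$ is high and $b\ne a$, then $|T_{ab}|\le C|\gamma_a|^2\Lambda_{ab}$. If $a$ is high and $|\gamma_a|$ is small, then $|T_{aa}|\ge1/C$.
\end{lem}

\begin{proof}
For low $a$, the form $R\omega_*$ is bounded on $\Gamma_a$, so $|T_{ab}|\le C\varrho_b\le C\Lambda_{ab}$.

Let $a$ be high and $b\ne a$. By \eqref{per1}, $|T_{ab}|\le C|\gamma_a|^2Y_{ab}$, where
\[
Y_{ab}=\frac{\nu_a}{\nu_b}\sup_{U_a}\Big|\partial_{z_j}\frac R{\lm-\xi_b}\Big| .
\]
On $U_{1,k}$ we have $R=O(1)$ and $\partial_\lm R=O(k^{-2})$. On $U_{2,k}$ we have $R=O(k^{-2})$, $\partial_\lm R=O(k^{-1})$ and $d\lm/d\mu=O(k^{-2})$. Up to constants, this gives the following bounds.
\[
\begin{array}{c|c|c}
(j,l)&\text{lower bound for }|\lm-\xi_b|&\text{upper bound for }Y_{ab}\\\hline
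(1,1)&\jb{k-m}&\jb{k-m}^{-2}+\jb k^{-2}\jb{k-m}^{-1}\\
(1,2)&\jb k&\jb k^{-2}\jb m^{-1}\\
(2,1)&\jb m&\jb k^{-2}\jb m^{-1}\\
(2,2)&\jb{k-m}\jb k^{-1}\jb m^{-1}&\jb k^{-1}\jb{k-m}^{-1}+\jb m\jb k^{-1}\jb{k-m}^{-2}
\end{array}
\]
Each entry of the last column is $O(\Lambda_{ab})$. In the first row, distinguish whether $\jb{k-m}\ge\jb m/2$ or not. In the last row, use $\jb m\le\jb k+\jb{k-m}$.

Finally, \eqref{per2} gives $T_{aa}=[uR]$ for $j=1$, and $T_{aa}=\pm[16\mu\dot\lm_{2,k}Ru]$ for $j=2$. In both cases the function in brackets is bounded above and below in modulus on $D_k$. The remaining claims follow from \eqref{moments}.
\end{proof}

By \eqref{small} we can shrink $V$ and fix $L\ge N$ so that
\begin{equation}\label{dom}
|T_{aa}|\ge1/C,\qquad|T_{ab}|\le\delta_0\Lambda_{ab}|T_{aa}|\qquad(|k|>L,\ b\ne a).
\end{equation}
From now on constants may depend on $L$. If $c\in\ell^1$, then \eqref{dom} and \eqref{iter} show that
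\begin{equation}\label{apriori}
|c|\le y+\Lambda y,\qquad\text{where }\ y_a=\begin{cases}C|(Tc)_a|,&|k|>L,\\|c_a|,&|k|\le L.\end{cases}
\end{equation}

Next we describe $S$ at the two ends. Write $\mu_m=\dot\lm_{2,m}$. For high $b=(2,m)$,
\[
\frac1{\lm-\xi_b}=16\mu_m+\frac{16\mu_m^2}{\mu-\mu_m}.
\]
Hence
\begin{equation}\label{Szero}
S=H(\mu)+\sum_{|m|>L}\frac{t_m}{\mu-\mu_m},\qquad t_m=\frac{16\mu_m^2c_{2,m}}{\jb m}.
\end{equation}
The function $H$ is analytic on $|\mu|\ge(L+\frac12)\pi$, including $\infty$, and there $|H|\le C\sum\varrho_b|c_b|$. Moreover $H(\infty)=-\sum c_b/(\nu_b\xi_b)$.

\begin{lem}\label{limits}
Suppose $c_a=O(\jb k^{-2})$. Then, with limits taken in $\Omega$,
\[
\lim_{\lm\to\infty}\frac{\ii\lm\psi}\croot=\sum_b\frac{c_b}{\nu_b},\qquad \lim_{\lm\to0}\frac{\psi}{\croot}=C_*(v)H(\infty),
\]
where $C_*$ is analytic and $1/C\le|C_*|\le C$. If all but finitely many periods vanish, then $\sum_a(Tc)_a/\nu_a=\sum_bc_b/\nu_b$.
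\end{lem}

\begin{proof}
We have $\ii\psi\,d\lm/\croot=RS\omega_*$. The quotient $R\omega_*/d\lm$ tends to $1$ at infinity and to $\pm\lim_{\lm\to0}R/(16\lm^2)$ at zero. Also
\[
\lm S-\sum_b\frac{c_b}{\nu_b}=\sum_b\frac{c_b\xi_b}{\nu_b(\lm-\xi_b)} .
\]
In this sum and in the sum in \eqref{Szero}, the numerators are $O(\jb m^{-1})$, and the terms with $l=2$ in the former add up to $O(1/\lm)$. By the Cauchy--Schwarz inequality the tails are uniformly small on $\Omega$. So the two sums tend to zero at their respective ends. The last claim is Cauchy's theorem on $\Omega\cap A_M$, as $M\to\infty$.
\end{proof}

\begin{lem}\label{inverse}
The operator $T$ is invertible on $\ell^1$. For $n\in\Z$, let $\nn=(1,n)$ and let $c^n$ solve $(Tc^n)_a=\delta_{a\nn}$. After shrinking $V$, the map $v\mapsto c^n\in\ell^1$ is analytic, $\sum_bc^n_b/\nu_b=1$, and
\begin{equation}\label{cn}
|c^n_a|\le C\Lambda_{a\nn}\quad\text{for all }a,\qquad |c^n_a|\le C|\gamma_a|^2\Lambda_{a\nn}\quad\text{for }|k|>L,\ a\ne\nn .
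\end{equation}
\end{lem}

\begin{proof}
For fixed $v$ we have $\gamma_a\to0$. By Lemma~\ref{entries} and \eqref{Lam}, $T$ is the sum of a diagonal isomorphism and a norm limit of operators with finitely many nonzero rows. So it is Fredholm of index zero.

Suppose $Tc=0$. By \eqref{apriori}, $c_a=O(\jb k^{-2})$. By Lemma~\ref{limits}, $\sum c_b/\nu_b=0$, and $\lm\psi/\croot$ tends to zero at both ends. Lemma~\ref{vanish} gives $\psi=0$, hence $c=0$. Thus $T$ is invertible. It is bounded on $V$ and has analytic entries, so it is analytic as an operator valued map. After shrinking $V$, the inverse is therefore analytic and bounded.

By \eqref{dom} and a Neumann series, there is $c'\in\ell^1$, supported in $|k|>L$, with $(Tc')_a=\delta_{a\nn}$ for $|k|>L$. By \eqref{apriori}, $|c'_a|\le C\Lambda_{a\nn}$. The vector $T(c^n-c')$ is supported in $|k|\le L$, where its entries are at most $C\Lambda_{a\nn}\le C\jb n^{-1}$. Hence $|c^n_a|\le C\jb n^{-1}$ for $|k|\le L$. Now \eqref{apriori} applies to $c^n$ with $y_a\le C\Lambda_{a\nn}$, and gives the first bound in \eqref{cn}. The second follows by inserting the first into the equation $(Tc^n)_a=0$. Finally, Lemma~\ref{limits} gives $\sum c_b^n/\nu_b=1$.
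\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $\psi_n$ be the function associated with $c^n$. It satisfies \eqref{norm} and is analytic on $\C^*\times V$. Lemma~\ref{limits} gives \eqref{ends}, and shows that $\kappa_n=C_*H(\infty)$ exists and is analytic. The difference of two solutions of \eqref{norm} and \eqref{ends} vanishes by Lemma~\ref{vanish}. In particular, the local solutions fit together on $V_\U$.
\end{proof}

By \eqref{cn} and \eqref{Lam}, $\sum\varrho_b|c^n_b|\le C\jb n^{-1}$. Therefore
\begin{equation}\label{bounded}
\jb n\kappa_n,\ \text{ and }\ \jb n\psi_n\text{ on compact subsets of }\C^*,\ \text{ are bounded uniformly in $n$ and $v\in V$.}
\end{equation}

\begin{rem}\label{higher}
{\rm If $v_0$ has eigenvalues of multiplicity greater than two, there is no marking, and a convention is needed in place of \eqref{norm}. One choice is the following. Write $\chi(\cdot,v_0)=\Pi^2\tilde\chi$, where $\Pi$ is a monic polynomial and $\tilde\chi$ has the same roots as $\chi$, all at most double. Enclose the roots of $\tilde\chi$ in pairs, which uses $\deg\Pi$ fewer low indices, and insert the factor $\Pi$ into the numerator of $R$. The estimates above are unchanged, and Lemma~\ref{vanish}, applied to $\psi/\Pi$ and $\tilde\chi$, shows that $T$ is invertible at $v_0$. One obtains functions $\psi_n$ that are analytic in $v$ near $v_0$, divisible by $\Pi$, and normalized on the remaining contours.}
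\end{rem}

\section{Proof of Theorem \ref{thm2}}\label{pf2}

\begin{proof}[Proof of {\rm(i)}]
Let $|k|>N+1$ and $|z-k\pi|=\pi/2$. Since $\theta_j'\to1$ on the circles $|z|=(M+\frac12)\pi$, Cauchy's formula gives
\[
\theta_j'(z)=1+\frac1{2\pi\ii}\int_{|\zeta|=(N+\frac12)\pi}\frac{d\theta_j(\zeta)}{z-\zeta}+\sum_{|m|>N}\frac1{2\pi\ii}\int_{\partial D_m}\frac{d\theta_j(\zeta)}{z-\zeta}.
\]
The first integral is $O(k^{-2})$, because $\theta_j$ is single valued. By \eqref{per1}, the $m$th term of the sum is $O(|\gamma_{j,m}|^2\jb{k-m}^{-2})$. By \eqref{dotz}, $w/(z-\dot z)=1+O(|\gamma_{j,k}|^2)$ on our circle. Hence $\|u-1\|\le C\eta_{j,k}$ by the maximum principle, and \eqref{dotz} gives the claim.
\end{proof}

From now on $S$ is the sum associated with $c=c^n$. Recall that $RS\omega_*$ has vanishing period on $\Gamma_a$ for $a\ne\nn$.

\begin{proof}[Proof of {\rm(ii)}]
Since $\sum c_b/\nu_b=1$,
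\[
G:=(\lm-\xi_\nn)S=1+\sum_{b\ne\nn}\frac{s_b}{\lm-\xi_b},\qquad s_b=\frac{(\xi_b-\xi_\nn)c_b}{\nu_b}.
\]
For $b=(1,m)$ with $|m|>L$, \eqref{cn} gives
\[
|s_b|\le C|\gamma_{1,m}|^2\jb{m-n}\Lambda_{b\nn}\le C|\gamma_{1,m}|^2\big(\jb{m-n}^{-1}+\jb m^{-2}\big).
\]
For all other $b$, the points $\xi_b$ are bounded and $|s_b|\le C\jb m^{-2}$. Let $G_k$ be $G$ with the term $b=(1,k)$ removed. Using $\jb{k-n}\le\jb{k-m}\jb{m-n}$, we find on $D_k$, for large $|k|$,
\begin{equation}\label{Gk}
\|G_k-1\|\le C\varepsilon_{1,k},\qquad\|G_k'\|\le C\Big(\frac{\varepsilon_{1,k}}{\jb{k-n}}+\frac1{k^2}\Big).
\end{equation}
In the same way $G=1+O(\varepsilon_{1,k})$ at large $\lm\in\Omega$, where $k\pi$ is a multiple of $\pi$ nearest to $\pm|\lm|$, the sign being that of $\operatorname{Re}\lm$.

By \eqref{small}, we can shrink $V$ and choose $K$ so that these errors are at most $\frac12$ for $|k|\ge K$ and all $n$. Then $\psi_n=\dot\Delta RG/(\lm-\xi_\nn)$ has no zeroes in $\Omega\cap\{|\lm|\ge(K+\frac12)\pi\}$, and none in $D_n$ if $|n|>K$.

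For $|k|>K$, $k\ne n$, apply Lemma~\ref{local}(ii) to $G_k$, with $\mm$ a constant multiple of $R/(\lm-\xi_\nn)$. On $D_k$,
\[
\frac{\mm'}\mm=\frac1{\xi_\nn-\lm}+O(k^{-2}).
\]
We obtain a unique zero in $D_k$. It is simple and hence analytic in $v$. By \eqref{Gk}, it satisfies \eqref{zero1} with $\xi_\nn$ in place of $\tau_{1,n}$. Replacing $\xi_\nn$ by $\tau_{1,n}$ changes the bracket by $O(k^{-2})$ if $\nn$ is low. If $\nn$ is high, it changes it by $O(|\gamma_{1,n}|^2\jb{k-n}^{-2})=O(\varepsilon_{1,k}\jb{k-n}^{-1})$. This proves (ii).
\end{proof}

We turn to the end $\lm=0$ and write $\gamma_m=\gamma_{2,m}$. By \eqref{Szero} and \eqref{cn},
\begin{equation}\label{P0}
|H|\le\frac C{\jb n},\qquad |t_m|\le\frac{C|\gamma_m|^2}{\jb n\,|m|} .
\end{equation}

\begin{lem}\label{order}
For each $n$ and $v$ there is $d\ge0$ such that
\begin{equation}\label{Pd}
\mu^dS=H_d(\mu)+\sum_{|m|>L}\frac{\mu_m^dt_m}{\mu-\mu_m},\qquad\mu_m^dt_m=O(|\gamma_m|^2/|m|),
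\end{equation}
where $H_d$ is analytic on $|\mu|\ge(L+\frac12)\pi$, including $\infty$, and $H_d(\infty)\ne0$.
\end{lem}

\begin{proof}
In this proof constants may depend on $n$ and $v$. By \eqref{P0}, formula \eqref{Pd} holds for $d=0$.

\emph{Step 1: if \eqref{Pd} holds for $d$ and $H_d(\infty)=0$, then it holds for $d+1$.}
Put $x_m=|\mu_m^dt_m|$. This sequence is summable by H\"older's inequality. Let $G_k$ be $\mu^dS$ with the $k$th term removed. On $D_k$,
\[
\|G_k\|\le\frac C{|k|}+C\sum_m\frac{x_m}{\jb{k-m}},\qquad\|G_k'\|\le\frac C{k^2}+C\sum_m\frac{x_m}{\jb{k-m}^2}.
\]
Apply Lemma~\ref{local}(i) with $\mm$ a multiple of $\mu^{-d}R$, so that $\alpha=O(1/|k|)$. Since $|k|^{-1}\jb{k-m}^{-1}\le k^{-2}+\jb{k-m}^{-2}$, we get, for large $|k|$,
\[
x_k\le C|\gamma_k|^2\Big(\frac1{k^2}+\sum_m\frac{x_m}{\jb{k-m}^2}\Big).
\]
As $\gamma_k\to0$, \eqref{iter} and \eqref{Lam} give $x_k=O(k^{-2})$, and then $x_k=O(|\gamma_k|^2k^{-2})$. Multiplying \eqref{Pd} by $\mu$ gives the formula for $d+1$, with $H_{d+1}=\mu H_d+\sum\mu_m^dt_m$.

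\emph{Step 2: this process stops.}
Suppose that \eqref{Pd} holds with $H_d(\infty)=0$ for every $d$. Let $L'\ge L$ be large, to be fixed below, and put $\rho=(L'+\frac12)\pi$. For any polynomial $Q$, the sequence $X_m=Q(\mu_m)t_m$, $|m|>L'$, is in $\ell^2$, and
\[
QS=H_Q+\sum_{|m|>L'}\frac{X_m}{\mu-\mu_m},\qquad H_Q(\mu)=\frac1{2\pi\ii}\int_{|\zeta|=\rho}\frac{Q(\zeta)S(\zeta)}{\mu-\zeta}\,d\zeta\qquad(|\mu|>\rho).
\]
Indeed, the first formula defines a function $H_Q$ that is analytic for $|\mu|\ge\rho$ and vanishes at infinity, while the sum is analytic for $|\mu|\le\rho$.

Take $Q=(1+\mu^2/l^2)^l$ with $l\ge4$. These polynomials are bounded on $|\mu|=\rho$ uniformly in $l$. So $|H_Q|\le C'/|\mu|$ for $|\mu|\ge\rho+\frac12$, with $C'$ independent of $l$. Also $|Q'/Q|\le4$ in the strip $|\operatorname{Im}\mu|\le2$, so $|Q|$ varies by a bounded factor on each $D_k$.

Lemma~\ref{local}(i), with $\mm$ a multiple of $R$, gives $|t_k|\le C|\gamma_k|^2(\sup_{\partial D_k}|S|+|t_k|)$. For large $L'$ and $|k|>L'$ it follows that
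\[
|X_k|\le C|\gamma_k|^2\sup_{\partial D_k}|QS|\le C|\gamma_k|^2\Big(\frac{C'}{|k|}+\Big|\sum_{m\ne k}\frac{X_m}{k-m}\Big|+\sum_m\frac{|X_m|}{\jb{k-m}^2}\Big),
\]
with $C$ independent of $l$ and $L'$. The discrete Hilbert transform is bounded on $\ell^2$. We can therefore fix $L'$ so large that $\|X\|_{\ell^2}\le C''+\frac12\|X\|_{\ell^2}$, with $C''$ independent of $l$.

It follows that $QS$ is bounded on the half plane $\operatorname{Im}\mu\ge\rho+1$, uniformly in $l$. For $l=\lfloor|\mu|/2\rfloor$ we have $|Q(\mu)|\ge3^l$. Hence $|S|\le C\,3^{-|\mu|/2}$ on this half plane. A bounded analytic function on a half plane whose logarithmic integral diverges is zero. Thus $\psi_n=0$, contrary to \eqref{norm}.
\end{proof}

\begin{proof}[Proof of {\rm(iii)}]
Let $d$ be given by Lemma~\ref{order}. Then $\mu^dS\to H_d(\infty)$ as $\mu\to\infty$ in $\Omega$. So $\lm^{-d}\psi_n/\croot$ has a finite nonzero limit, and $\psi_n$ has no zeroes in $\Omega$ near $0$.

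Let $G_k$ be $\mu^dS/H_d(\infty)$ with the $k$th term removed. By \eqref{Pd} and $\jb k\le\jb m\jb{k-m}$,
\[
\|G_k-1\|=O(\varepsilon_{2,k}),\qquad\|G_k'\|=O(\varepsilon_{2,k}/|k|).
\]
A multiple $\mm$ of $\mu^{-d}R$ satisfies $\mm'/\mm=-(2+d)/\mu+O(\mu^{-2})$, the derivative being taken in $\mu$. Lemma~\ref{local}(ii) now gives the zeroes and \eqref{zero2}.

If $\jb n|\kappa_n|\ge\delta$, then $d=0$ and $|H(\infty)|\ge\delta/(C\jb n)$. By \eqref{P0}, all these estimates then hold with constants depending only on $\delta$, and \eqref{small} provides a common $K'$.

Finally, on the outer circle of $A_M$ we have $\psi_n\sim-\sin\lm/\lm$, with winding number $2M$. On the inner circle $\psi_n$ is asymptotic to a nonzero multiple of $\lm^d\sin\mu$, with winding number $d-(2M+1)$. So there are $4M+1-d$ zeroes in $A_M$.
\end{proof}

\section{Real and almost real potentials}\label{real}

In this section we prove Corollary~\ref{cor}. We use the following fact from \cite[Sections 2 and 4]{KW}. For real $v\in H^1_c$ the periodic spectrum is real and invariant under $\lm\mapsto-\lm$, and its positive part can be listed as
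\[
\dots<\lm_k^-\le\lm_k^+<\lm_{k+1}^-\le\lm_{k+1}^+<\cdots,\qquad\Delta(\lm_k^\pm)=(-1)^k,\qquad k\in\Z .
\]
By Section~\ref{setup} and approximation, this extends to real $v_0\in\F^{1,r}$. The strict inequalities persist because of the values of $\Delta$. We mark $v_0$ by discs centered on the real axis, one around each gap, labelled as in \cite{KW}.

\medskip\noindent\emph{The real potential $v_0$.}
Uniqueness in Theorem~\ref{thm1} shows that $\psi_n$ is real on the real axis. Near $\Gamma_a$ we can thus write $\ii\psi_n\,d\lm/\croot=g\,dz/w$, where $z=z_j$, and $g$ is analytic on $U_a$, real on the gap, and has the same zeroes as $\psi_n$. For $a\ne\nn$ we have $[g]=0$. By \eqref{mean}, which holds on any disc containing the gap, $\psi_n$ has a zero in that gap. This accounts for $4M+1$ zeroes in $A_M$. By Theorem~\ref{thm2}(iii), $d=0$, these zeroes are simple, and there are no others.

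\medskip\noindent\emph{The product formula.}
Let $v$ be any potential for which $d=0$ and the zeroes of $\psi_n$ consist of one in each $U_a$, $a\ne\nn$. By Theorem~\ref{thm2}, $\sigma^n_{j,k}-k\pi\in\ell^r$. By H\"older's inequality,
\begin{equation}\label{sine}
\frac{\Pi_j(z)}{-\sin z}=\prod_k\frac{\sigma^n_{j,k}-z}{k\pi-z}\longrightarrow1\qquad\text{as }z\to\infty,\ \dist(z,\pi\Z)\ge1 .
\end{equation}
So the quotient of the two sides of \eqref{prod} is analytic on $\C^*$, tends to $1$ on the outer circles of the $A_M$, and is bounded on the inner ones. By the maximum principle and Liouville's theorem it equals $1$. Conversely, \eqref{sine} shows that the functions of \cite{KW} satisfy \eqref{ends}. They therefore agree with ours.

\medskip\noindent\emph{A neighborhood independent of $n$.}
At $v_0$ all $\sigma^n_{j,k}$ lie in the gaps, so $|\sigma_{j,k}^n-k\pi|$ is bounded by an $\ell^r$ sequence independent of $n$. By \eqref{prod} and \eqref{sine},
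\[
\jb n|\kappa_n(v_0)|=\frac{\jb n\,|\Pi_1(0)|}{|\tau_{1,n}\Pi_2(0)|}\ge\frac1C .
\]
Likewise, for each fixed $a$, the function $\jb n\psi_n/(z_j-\sigma^n_a)$ is bounded away from zero on $\overline{U_a}$, uniformly in $n$ with $\nn\ne a$.

By \eqref{bounded} and Cauchy's estimate, $\jb n\kappa_n$ and $\jb n\psi_n$ are equicontinuous in $v$. After shrinking $V$, Theorem~\ref{thm2} therefore holds with $d=0$, with a common $K=K'$, and with uniform constants. Shrink $V$ once more. By Rouch\'e's theorem, each of the finitely many $U_a$ with $|k|\le K$, $a\ne\nn$, contains exactly one zero, which is analytic in $v$. By the count in Theorem~\ref{thm2}(iii) there are no further zeroes. So \eqref{prod} holds on $V$.

\medskip\noindent\emph{The estimates.}
For $|k|\le K$ and $a\ne\nn$, write
\[
\ii\jb n\psi_n\,d\lm/\croot=(z-\sigma^n_a)\,g\,dz/w .
\]
The functions $g$ are analytic on $U_a$, uniformly bounded, and equicontinuous in $v$. At $v_0$ they are real on the gap and bounded away from zero. Hence $|[g]|\ge1/C$ near $v_0$, and
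\[
\sigma_a^n-\tau_a=[(z-\tau_a)g]/[g]=O(|\gamma_a|^2).
\]
For $|k|>K$ we combine the three parts of Theorem~\ref{thm2}. We have $(\tau_{1,n}-\tau_{1,k})^{-1}=(\pi(n-k))^{-1}+O((n-k)^{-2})$ and $\tau_{2,k}^{-1}=(k\pi)^{-1}+O(k^{-2})$. By H\"older's inequality, $\varepsilon_{j,k}\jb{k-n}^{-1}$ is bounded in $\ell^1$ uniformly in $n$. Together with $\eta_{j,k}=\ell_k^{r/2}$, this gives the two formulas of Corollary~\ref{cor}.

\medskip
Finally, take the union of the balls $V$ over all real $v_0$. If two such balls meet, their intersection is convex and contains real potentials. At these the two definitions of $\psi_n$ agree by uniqueness, and so they agree on the whole intersection. Intersecting the union with its image under $(q,p)\mapsto(-q,p)$ completes the proof. \qed

\section{Proof of Theorem \ref{thm3}}\label{pf3}

Let $s,r,v_0,n,\delta$ and $O$ be as in Theorem~\ref{thm3}. We first construct small perturbations of $v_0$ whose discriminant near $\lm=k\pi$ is close to a prescribed multiple of $\cos\lm$.

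\begin{lem}\label{perturb}
Let $\epsilon,T_0>0$. There is $\alpha_0\in(0,\frac12)$ and, for every large $k$, a linear map $v_k$ from $\C^2$ to the smooth potentials, with the following properties. On the bidisc $\B=\{|\alpha|<2\alpha_0,\ |t|<T_0\}$ we have $\|v_k(\alpha,t)\|_{s,r}<\delta$ and
\[
\Big|(-1)^k\Delta\big(k\pi+z,\,v_0+v_k(\alpha,t)\big)-\cosh\Big(t\,\frac{\sin^2\alpha}{\sin^2\alpha_0}\Big)\cos z\Big|\le\epsilon\qquad(|z|\le3\pi).
\]
\end{lem}

\begin{proof}
Choose six smooth bumps with disjoint consecutive supports in $(1,2)$ and with integrals $2,1,-1,-2,-1,1$, from left to right. Let $y_2$ be the sum of the first, third and fifth, and $y_1$ the sum of the others. Both functions have mean zero. Since $J$ and $Z$ anticommute, the transfer matrix of $f'=(\alpha y_1J+\beta y_2Z)f$ is
\[
\Theta=e^{\alpha J}e^{-\beta Z}e^{-2\alpha J}e^{-\beta Z}e^{\alpha J}e^{2\beta Z}=I+4\beta\sin^2\alpha\;Z+O(\beta^2).
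\]
For an integer $m\ge1$ and $0<h<1$, put
\[
\beta=\frac t{4m\sin^2\alpha_0},\qquad Y(x)=\sum_{l=1}^m\frac{2^l}h\,(\alpha y_1J+\beta y_2Z)\Big(\frac{2^lx}h\Big).
\]
The matrix $Y$ is off-diagonal and linear in $(\alpha,t)$. The summands have disjoint supports in $(0,h)$, so the transfer matrix of $f'=Yf$ is $\Theta^m$. Since $|\hat y_i(\xi)|\le C\min(|\xi|,|\xi|^{-1})$, summation over the dyadic scales gives, on $\B$,
\begin{equation}\label{Yhat}
\sup_\xi|\hat Y(\xi)|\le C\Big(\alpha_0+\frac{T_0}{m\sin^2\alpha_0}\Big),
\end{equation}
with $C$ independent of $m$ and $h$.

Let $\Delta_Y(z)$ be half the trace of the monodromy of $f'=(\ii zE+Y)f$ over $[0,1]$. As $h\to0$, it tends to $\frac12\tr(e^{\ii zE}\Theta^m)$. As $m\to\infty$, $\Theta^m$ tends to $\exp(tZ\sin^2\alpha/\sin^2\alpha_0)$. Both limits are uniform for $(\alpha,t)\in\B$ and $|z|\le3\pi$. Choose $\alpha_0$ small, then $m$ large, then $h$ small. Then the right side of \eqref{Yhat} is as small as we wish, and $\Delta_Y$ is within $\epsilon/2$ of the function in the statement.

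Extend $Y$ periodically and put
\[
v_k=\big(0,\ 4P^{-1}(e^{2\pi\ii kx}Y_{12}+e^{-2\pi\ii kx}Y_{21})\big).
\]
We have $\|v_k\|_{1,\infty}\le C\sup|\hat Y|<\delta$. If $s<1$, then $\|v_k\|_{s,r}\le\|v_k\|_{s,1}\to0$ as $k\to\infty$, because $Y$ is smooth.

Write \eqref{ode} for $v_0+v_k$ and $\lm=k\pi+z$ in the basis $e_\pm$, and substitute $f=e^{\ii k\pi xE}g$. The coefficient matrix becomes
\[
\ii zE+\begin{pmatrix}0&\varphi e^{-2\pi\ii kx}\\\varphi e^{2\pi\ii kx}&0\end{pmatrix}+O(1/k),
\]
which converges weakly in $L^2$ to $\ii zE+Y$. The fundamental solutions are bounded in $H^1(0,1)$, so by compactness and the integral equation they converge uniformly. Hence $(-1)^k\Delta(k\pi+z,v_0+v_k)\to\Delta_Y(z)$. By Vitali's theorem the convergence is locally uniform in $(z,\alpha,t)\in\C^3$.
\end{proof}

We use the function $t(\zeta)=\int_0^\zeta d\zeta'/\cos\zeta'$, which is analytic near $0$ and in the upper half plane. It satisfies $e^{\pm t}=(1\pm\sin\zeta)/\cos\zeta$, and therefore $\cosh t(\zeta)=1/\cos\zeta$. In the upper half plane it has period $2\pi$, as one sees by shifting the integral of $1/\cos\zeta$ over a period to $\ii\infty$.

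Let $\zeta$ run first from $0$ to $\ii/4$ and then horizontally to $\ii/4+2\pi$, and take $T_0>\max|t(\zeta)|$ along this path. At the parameter $(\alpha_0,t(\zeta))$, the model discriminant of Lemma~\ref{perturb} is $\cos z/\cos\zeta$. Its periodic eigenvalues are
\begin{equation}\label{model}
z=\pm\zeta+l\pi,\qquad l\in\Z .
\end{equation}
They are simple on the horizontal part of the path. At the parameters $(\alpha,0)$ the model is $\cos z$. We fix $\epsilon$ so small that, by Rouch\'e's theorem, the true eigenvalues stay close to those of the model at all these parameters. This choice does not depend on $\alpha_0$ or $k$.

At the potential $v_0$, let $F$ be a primitive of $\ii\psi_n/\croot$ on the part of $\Omega$ in a far right half plane. It is single valued by \eqref{norm}. With $w_k$ the standard root of the gap $(1,k)$, put
\begin{equation}\label{bk}
b_k=\frac1{2\pi\ii}\int_{\partial D_k}\frac F{w_k}\,d\lm .
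\end{equation}
By \eqref{ends}, $F=(1+o(1))\log k$ on $\partial D_k$. Hence
\begin{equation}\label{log}
b_k=(1+o(1))\log k\qquad(k\to\infty).
\end{equation}

\begin{lem}\label{monodromy}
Let $k$ be large. If $\psi_n(\lm,v_0+v_k(\alpha,t))$ continues to an analytic function $\Psi$ on $\C^*\times\B$, then
\begin{equation}\label{rec}
b_{k-2}-2b_{k-1}+2b_k-2b_{k+1}+b_{k+2}=0 .
\end{equation}
\end{lem}

\begin{proof}
Let $\mathcal O\subset\B$ be a thin, simply connected neighborhood of the arc that runs from $(0,0)$ to $(\alpha_0,0)$ and then along $(\alpha_0,t(\ii y))$, $0\le y\le\frac14$. For parameters in $\mathcal O$, the disc $|\lm-k\pi|\le5\pi/2$ contains ten periodic eigenvalues, two within distance $\frac12$ of each point $(k+l)\pi$, $|l|\le2$. Slit the disc along the five segments joining these pairs, and continue $\croot$ from the parameter $(0,0)$.

The periods of $\omega=\ii\Psi\,d\lm/\croot$ around the five slits are analytic on $\mathcal O$ and vanish near $(0,0)$. So they vanish on $\mathcal O$. Thus $\omega$ has a primitive $F$ on the slit disc, and \eqref{bk} defines analytic functions $b_{k+l}$ on $\mathcal O$. The left side of \eqref{rec} does not depend on the additive constant in $F$.

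If a slit has positive length, $\omega$ takes opposite values on its two sides. So the sum $F_++F_-$ of the boundary values is constant along it. Collapsing the contour in \eqref{bk}, we find
\begin{equation}\label{jump}
F_++F_-=2b_{k+l}\ \text{ on the slit},\qquad F=b_{k+l}\ \text{ at its endpoints}.
\end{equation}

Now let $(\alpha,\zeta)$ vary in a thin neighborhood of $\{\alpha_0\}\times[\ii/4,\ii/4+2\pi]$, and consider the potential with parameters $(\alpha,t(\zeta))$. It has simple eigenvalues $\lm_\pm$ close to $k\pi\pm\zeta$. By \eqref{model}, no other eigenvalue lies on the segment $[\lm_-,\lm_+]$. Hence
\[
I(\alpha,\zeta)=\int_{\lm_-}^{\lm_+}\frac{\ii\Psi}{\sqrt\chi}\,d\lm,
\]
taken along the segment with a continuous branch of the root, is analytic in $(\alpha,\zeta)$. Near $\zeta=\ii/4$ it is, up to sign, half the period around the middle slit. So $I$ vanishes identically.

Near $\zeta=\ii/4+2\pi$ the parameters are again in $\mathcal O$, because $t$ is periodic. The segment now runs from the lower end of slit $k-2$ to the upper end of slit $k+2$. It crosses each of the three slits in between exactly once, at an interior point. At each crossing the continuous branch of $\sqrt\chi$ changes sign relative to $\croot$. Adding the contributions of the four pieces and using \eqref{jump}, we get
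\[
0=\pm I=-b_{k-2}+2b_{k-1}-2b_k+2b_{k+1}-b_{k+2}.
\]
Since $t'(\zeta)\ne0$, this identity holds on an open subset of $\mathcal O$. So it holds on all of $\mathcal O$, and in particular at $(0,0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Suppose that the continuation exists for each of the spaces $X=v_k(\C^2)$, $k$ large. Then $\psi_n(\lm,v_0+v_k(\alpha,t))$ continues to $O\times\B$, and by Lemma~\ref{hartogs} to $\C^*\times\B$. So \eqref{rec} holds for all large $k$. The characteristic polynomial of this recurrence is $(x-1)^2(x^2+1)$. Hence $b_k=Ck+O(1)$ for some $C\in\C$, which contradicts \eqref{log}.
\end{proof}

\appendix
\section{A vanishing theorem}

The following lemma is a version for two ends of the vanishing theorem in \cite{KT}, under a stronger decay hypothesis.

\begin{lem}\label{vanish}
Let $v$ be marked by $\U$, let $\psi$ be analytic on $\C^*$, and put $\omega=\psi\,d\lm/\croot$. Suppose that $\int_{\Gamma_a}\omega=0$ for all $a$, and that $\lm\psi/\croot\to0$ as $\lm\to0$ and as $\lm\to\infty$ in $\Omega$. Then $\psi=0$.
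\end{lem}

\begin{proof}
We have $\int_{\partial A_M}|\omega|\to0$. The periods of $\omega$ over the boundary circles of $A_M$ do not depend on $M$, so they vanish. Thus $\omega=dF$ on $\Omega$. By Stokes' theorem,
\[
\ii\int_{\Omega\cap A_M}\omega\wedge\bar\omega=\ii\int_{\partial A_M}F\bar\omega-\sum_{U_a\subset A_M}\ii\int_{\Gamma_a}F\bar\omega .
\]
On each boundary circle we may subtract a constant from $F$. So the first term on the right is at most $(\int_{\partial A_M}|\omega|)^2$ in modulus, and it tends to zero. It remains to show that $\ii\int_{\Gamma_a}F\bar\omega\ge0$ for each $a$.

If $U_a$ contains a double eigenvalue, then $\omega$ has at most a simple pole there, with residue zero. So $\omega$ is holomorphic on $U_a$, and the quantity equals $\ii\int_{U_a}\omega\wedge\bar\omega\ge0$.

Otherwise, the part of the spectral curve above $\overline{U_a}$ is an annulus bounded by the two lifts of $\Gamma_a$. On it the form $\tilde\omega=\psi\,d\lm/y$ is holomorphic, and exact because $\int_{\Gamma_a}\omega=0$. On the two boundary curves it equals $\pm\omega$, with primitive $\pm F$ up to constants. Stokes' theorem gives $2\ii\int_{\Gamma_a}F\bar\omega=\ii\int\tilde\omega\wedge\overline{\tilde\omega}\ge0$.
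\end{proof}

\section{A lemma of Hartogs type}

This is a classical argument. For the facts on subharmonic functions, see \cite[Chapters 2 and 3]{Ra} and \cite[Theorem 1.6.13]{Ho}.

\begin{lem}\label{hartogs}
Let $\B\subset\C^2$ be a bidisc centered at $0$, let $O\subset\C^*$ be an open disc, and let $0<\epsilon<1$. A function analytic on $(\C^*\times\epsilon\B)\cup(O\times\B)$ extends analytically to $\C^*\times\B$.
\end{lem}

\begin{proof}
Expand the function as $\sum_mP_m(\lm,\cdot)$, with homogeneous polynomials $P_m$ of degree $m$ in the second variable. The functions $g_m(\lm)=m^{-1}\log\sup_\B|P_m(\lm,\cdot)|$ are subharmonic on $\C^*$, or identically $-\infty$, and are locally uniformly bounded above. Their upper limit is at most $\log(1/\epsilon)$ on $\C^*$ and at most $0$ on $O$. Its upper semicontinuous regularization is subharmonic, or identically $-\infty$, and bounded above on $\C^*$. It is therefore constant, and so at most $0$. By Hartogs' lemma, $\limsup_m\sup_Kg_m\le0$ for every compact $K\subset\C^*$. Hence the series converges locally uniformly on $\C^*\times\B$.
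\end{proof}

\end{document}
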